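\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\HH{{\mathbb H}}
\def\ii{{\mathrm i}}
\def\ee{{\mathrm e}}
\def\be{{\mathbf e}}
\def\bK{{\mathbf K}}
\def\bE{{\mathbf E}}
\def\cE{{\mathcal E}}
\def\cG{{\mathcal G}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cT{{\mathcal T}}
\def\fX{{\mathfrak X}}
\def\odd{{\mathrm{odd}}}
\def\even{{\mathrm{even}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\begin{document}

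\title[Classification of closed hyperelliptic plane curves]{Classification of closed plane curves of the focusing modified KdV equation of genus $g$ with branch points on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Matsutani used the hyperelliptic curves branched at $0$, $\infty$ and $g$ conjugate pairs on the unit circle to solve a gauged form of the focusing modified Korteweg--de Vries (FMKdV) equation, and found closed plane curves numerically for $g=3,5$.
For every $g$, we determine all members of this family which give closed plane curves of the FMKdV equation itself.
They are in bijection with the primitive integer vectors in an open cone $\cK_g\subset(0,\infty)^g$; the case $g=1$ is the uniqueness of Euler's figure-eight.
We give optimal linear bounds for the cone, and we show that the scale-invariant bending energy is comparable to $(n_1+\cdots+n_g)^2$, where $n$ is the integer vector, uniformly in $g$.
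\end{abstract}

\maketitle

\noindent{\bf Keywords:} focusing MKdV equation, closed plane curves, figure-eight elastica, hyperelliptic curves, Martin function

\section{Introduction}\label{sec:1}

Euler found that a closed planar elastica is a circle or a figure-eight, and that the figure-eight is unique up to similarity \cite{Euler}.
Its elliptic parameter is the root $m_*\approx0.826$ of $2\bE(m)=\bK(m)$, where $\bK$ and $\bE$ are the complete elliptic integrals.
This paper extends the uniqueness statement to a family of hyperelliptic curves of arbitrary genus.

Let $Z(s)\in\CC$ be a plane curve with arclength $s$, tangent $\partial_sZ=\ee^{\ii\phi}$ and curvature $k=\partial_s\phi$.
Under the isometric motion $\partial_tZ=-(\frac12k^2+\ii\partial_sk)\partial_sZ$ of Goldstein and Petrich \cite{GP}, the angle obeys the focusing modified KdV (FMKdV) equation
\begin{equation}
\partial_t\phi+\tfrac12(\partial_s\phi)^3+\partial_s^3\phi=0.
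\label{eq:mkdv}
\end{equation}
The elasticae are its travelling waves.
Matsutani and Previato proposed its solutions of higher genus as excited states of the elastica and as models of supercoiled DNA \cite{MP22}.

Let $X$ be a hyperelliptic curve of genus $g$ branched at $x=0$ and $x=\infty$, and let $u\in\CC^g$ be the Abel image of $g$ points $(x_j,y_j)\in X$.
Then $\psi(u)=-\ii\log\prod_j(-x_j)$ solves the complexification of (\ref{eq:mkdv}), after a linear change of $(u_g,u_{g-1})$ \cite{Mat02}.
Its real part solves an equation with a gauge field depending on $\im\psi$.
To recover (\ref{eq:mkdv}), three conditions were formulated in \cite{MP22}:
\begin{enumerate}
\item[CI] $\prod_j|x_j|$ is a positive constant;
\item[CII] the increments of $u_g$ and $u_{g-1}$ are both real, or both imaginary;
\item[CIII] the gauge field is constant.
\end{enumerate}

In \cite{Mat3,Matg}, Matsutani studied the family $\fX_g$ of curves whose other $2g$ branch points form conjugate pairs on the unit circle.
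Leaving CIII aside, he constructed real solutions of the gauged equation for general $g$, and obtained closed plane curves of genus three and five by tuning parameters numerically.
The sequel \cite{Mat26} gives more accurate computations, again for the gauged equation.
The passage to (\ref{eq:mkdv}) and a classification of the moduli are named as goals in \cite[Section 6]{Matg}.

Several parts of the problem belong to established finite-gap theory.
The real quasi-periodic solutions are known from the sine-Gordon equation \cite{EF,GN}, and Bernatska \cite{Ber} and Wright \cite{Wr} treat them directly for (\ref{eq:mkdv}).
Grinevich and Schmidt expressed the closing of a curve through the quasi-momentum and introduced isoperiodic deformations \cite{GS95,GS97}.
Calini and Ivey used these to construct and label closed space curves of high genus near multiply covered circles \cite{CI}.
Klein and Kilian proved that closed finite-gap plane curves are $W^{2,2}$-dense among closed plane curves \cite{KK}.
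These constructions leave the branch points free.
They do not say which members of $\fX_g$ give closed curves, or whether any does for $g\ge2$: the family has $g$ parameters, and closing imposes $g$ transcendental equations.

\bigskip

The aim of this paper is to solve these equations globally.
We show that the members of $\fX_g$ which give closed curves of (\ref{eq:mkdv}) correspond bijectively to the primitive integer vectors $n=(n_1,\dots,n_g)$ in an open cone $\cK_g\subset(0,\infty)^g$.
Each of them gives a $(g-1)$-dimensional torus of real analytic closed curves of rotation index zero.
Put $n_\odd=n_1+n_3+\cdots$, $n_\even=n_2+n_4+\cdots$ and
\begin{equation}
c_*:=\frac2\pi\sqrt{m_*}\,\bK(m_*)\approx1.34 .
\label{eq:cstar}
\end{equation}
Then $\cK_1=(0,\infty)$, $\cK_2=\{n_1>c_*n_2\}$, and for $g\ge3$
$$
n_\odd/n_\even\ge c_*\quad\Longrightarrow\quad n\in\cK_g
\quad\Longrightarrow\quad n_\odd/n_\even>1/c_* ,
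$$
with optimal constants.

The proof starts from the angle expression $x=\ee^{2\ii\varphi}$ of \cite{Matg}.
In the variable $\eta=\sin^2\varphi$ the branch points cut $[0,1]$ into $g+1$ intervals.
Distributing them alternately gives two real sets, and the closing conditions become conditions on their Martin functions.
Reduction by an extra involution is classical \cite{BBEIM}, and so is the Martin function of a single set \cite{MO,EY}.
Our rank computation follows the idea of Whitham deformations \cite{GS95}, used for pairs of differentials in \cite{CS}.
The new ingredients are global coordinates for the pair of sets and a variational formula whose coefficients have fixed signs (Lemma \ref{lm:key}).

\bigskip

The paper is organized as follows.
Section \ref{sec:2} reviews the real solutions and the closing conditions.
Section \ref{sec:3} rewrites these conditions in the angle expression.
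Section \ref{sec:4} contains the main results, Theorems \ref{th:main}, \ref{th:cone} and \ref{th:energy}.
Section \ref{sec:5} gives examples of genus two and five, and Section \ref{sec:6} concludes.
Lemma \ref{lm:key} is proved in the Appendix.

\section{Real hyperelliptic solutions of the FMKdV equation of genus $g$}\label{sec:2}

Apart from Proposition \ref{pr:nogo}, the material of this section is known \cite{Ber,EF,GS97,Mum,Wr}.
We include proofs because a classification needs both directions of each statement.

\begin{assumption}\label{as:X}
Let $g\ge1$ and $0<\theta_1<\cdots<\theta_g<\pi/2$. The curve $X$ is
$$
y^2=-xR(x),\qquad
R(x)=\prod_{j=1}^g(x^2-2x\cos2\theta_j+1)=x^{2g}+\lambda x^{2g-1}+\cdots+1 .
$$
We identify $X$ with $(\theta_1,\dots,\theta_g)$ and denote the set of these curves by $\fX_g$.
\end{assumption}

This is \cite[Assumption 3.1]{Matg} with $b_0=0$ and $k_j=1/\sin\theta_j$.
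The sign of $y^2$ is a convention.
Indeed, $y\mapsto\ii y$ changes it and exchanges the two alternatives in CII, while $x\mapsto-x$ changes it and replaces $\theta_j$ by $\pi/2-\theta_{g+1-j}$.
So we may take real increments in CII.

Let $\nu_i=x^{i-1}dx/2y$ for $i=1,\dots,g$, let $\Gamma$ be their period lattice, and let $J_X=\CC^g/\Gamma$.
The Abel map is $u_i=\sum_j\int_\infty^{(x_j,y_j)}\nu_i$.
We write $\be_1,\dots,\be_g$ for the standard basis of $\CC^g$, and put $\be_0=0$.

\begin{definition}
Let $\cM$ be the set of triples of complex polynomials
$$
F=\sum_{i=0}^gF_ix^{g-i},\qquad G=\sum_{i=0}^gG_ix^{g-i},\qquad W=\sum_{i=0}^{g-1}W_ix^{g-1-i}
$$
with $F_0=G_0=1$ and $FG+xW^2=R$.
We put $q:=W_0$, $F^*(x):=\overline{F(\bar x)}$, and
$$
\cT:=\{(F,G,W)\in\cM\ |\ G=F^*,\ W=W^*\}.
$$
\end{definition}

By \cite[Chapter IIIa]{Mum}, the pairs $(F,V)$ with $F$ monic of degree $g$, $\deg V<g$ and $F\mid V^2+xR$ form a smooth variety.
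The Abel map of the divisor $F(x)=0$, $y=V(x)$ identifies it with the complement of the theta divisor in $J_X$.
The formula $V=\ii(xW-qF)$, whose inverse is determined by $q=\ii V(0)/F(0)$, identifies $\cM$ with the open part $F(0)\neq0$.
Thus $\cM$ is open in $J_X$, and
$$
F=\prod_j(x-x_j),\qquad y_j=\ii x_jW(x_j),\qquad F(0)=\ee^{\ii\psi}.
$$

\begin{lemma}\label{lm:flow}
Let $\partial_r:=\partial/\partial u_{g+1-r}$ and $F^{[r]}:=\sum_{i<r}F_ix^{r-1-i}$, and define $G^{[r]}$, $W^{[r]}$ likewise. On $\cM$,
\begin{equation}
\begin{gathered}
\partial_rF=2\ii(W^{[r]}F-xF^{[r]}W),\qquad
\partial_rG=-2\ii(W^{[r]}G-xG^{[r]}W),\\
\partial_rW=\ii(F^{[r]}G-G^{[r]}F).
\end{gathered}
\label{eq:flow}
\end{equation}
In particular $\partial_r\psi=2W_{r-1}$ and $\partial_rq=\ii(G_r-F_r)$.
\end{lemma}

\begin{proof}
The right-hand sides have degree at most $g-1$ and preserve $FG+xW^2$, so they define a vector field on $\cM$.
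It moves a simple root $x_j$ of $F$ with velocity $2y_jF^{[r]}(x_j)/F'(x_j)$.
Since $F(x)/(x-x_j)=\sum_rF^{[r]}(x_j)x^{g-r}$, Lagrange interpolation of $x^{i-1}$ shows that the velocity of $u_i$ is $\delta_{i,g+1-r}$.
The roots are simple on a dense set.
\end{proof}

Put $\partial_s:=\partial_1$ and $x=w^2$. For $r=1$, (\ref{eq:flow}) reads
\begin{equation}
\partial_s\Lambda=[U,\Lambda],\qquad
\Lambda=\begin{pmatrix}wW&F\\G&-wW\end{pmatrix},\quad
U=\ii\begin{pmatrix}q&w\\w&-q\end{pmatrix},\quad \Lambda^2=R\,I.
\label{eq:lax}
\end{equation}

\begin{lemma}\label{lm:uniq}
Let $\Lambda$ and $\tilde\Lambda$ solve (\ref{eq:lax}) on an interval with the same $q$, for square-free monic polynomials $R$ and $\tilde R$ of any even degrees.
Then $R=\tilde R$ and $\Lambda=\tilde\Lambda$.
\end{lemma}

\begin{proof}
Let $\sigma=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
The series $B=\Lambda/\sqrt R$ and $\tilde B=\tilde\Lambda/\sqrt{\tilde R}$ in $1/w$ begin with $\sigma$, have square $I$, and solve the same linear equation.
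Suppose that $B-\tilde B$ has a first nonzero coefficient $C(s)$.
The equation gives $\sigma C=C\sigma$, whereas $B(B-\tilde B)+(B-\tilde B)\tilde B=0$ gives $\sigma C=-C\sigma$.
This is impossible, so $B=\tilde B$.
Then $F^2\tilde R=\tilde F^2R$, which forces $R=\tilde R$.
\end{proof}

\begin{proposition}\label{pr:torus}
\begin{enumerate}
\item $\cT$ is a single orbit of the translations by $\RR^g$, and it is a $g$-dimensional torus.
\item $F(0)=\ee^{\ii\phi}$ for a single-valued real analytic $\phi:\cT\to\RR$.
For $u\in\cT$, the function $\phi(u+(s-2\lambda t)\be_g+4t\be_{g-1})$ solves (\ref{eq:mkdv}).
\item If $|F(0)|$ is constant on a segment $\{u+s\be_g\ |\ s_0<s<s_1\}\subset\cM$, then the segment lies in $\cT$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The set $\cT$ contains the point
\begin{equation}
P_0:\qquad F=\prod_j(x-\ee^{2\ii\theta_j}),\quad G=F^*,\quad W=0 .
\label{eq:P0}
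\end{equation}
It is compact, because $|F(x)|^2+xW(x)^2=R(x)$ for $x>0$.
It is the fixed locus of the antiholomorphic involution $(F,G,W)\mapsto(G^*,F^*,W^*)$, which commutes with (\ref{eq:flow}) for real times.
Hence $\cT$ is a compact real $g$-manifold invariant under $\RR^g$, and each component is an orbit and a torus.

The involutions $\iota_1(F,G,W)=(G,F,W)$ and $\iota_2(F,G,W)=(F,G,-W)$ preserve $\cT$ and reverse all the flows.
At a maximum of $q$ on a component we have $F=G$, by Lemma \ref{lm:flow}.
With that point as origin, $\iota_1$ acts on the component as $v\mapsto-v$, so it has $2^g$ fixed points there.
On the other hand, a fixed point of $\iota_1$ in $\cT$ is determined by the monic polynomial $Y(w)=F(w^2)+\ii wW(w^2)$.
It satisfies $Y(w)Y(-w)=R(w^2)$, and its zeros are invariant under $w\mapsto-\bar w$.
From each quadruple $\pm\ee^{\pm\ii\theta_j}$, the zeros of $Y$ are therefore the two upper points or the two lower points.
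So there are at most $2^g$ fixed points in all, and $\cT$ is connected.

(2) We have $|F(0)|^2=R(0)=1$.
Write $F(0)=\ee^{\ii\phi(v)}$ at $P_0+v$, with $\phi$ continuous on $\RR^g$.
By $\iota_2$, $\phi$ is even.
For $\gamma\in\Gamma\cap\RR^g$ the constant $\phi(v+\gamma)-\phi(v)$ vanishes at $v=-\gamma/2$, so $\phi$ descends to $\cT$.
From (\ref{eq:flow}) and $F_1+G_1+q^2=\lambda$ we get
$$
\partial_s^2q=2q(F_1+G_1)-4W_1=2\lambda q-2q^3-4W_1 ,
$$
with $W_1=0$ and $\partial_2=0$ if $g=1$.
This is $\partial_s^3\phi+\frac12(\partial_s\phi)^3=2\lambda\partial_1\phi-4\partial_2\phi$.

(3) Since $\partial_sF(0)=2\ii qF(0)$, the function $q$ is real on the segment.
Apply Lemma \ref{lm:uniq} to $(F,G,W)$ and $(G^*,F^*,W^*)$.
\end{proof}

Thus CI--CIII hold on $\cT$, and $\cT$ contains every real solution of this form.

\begin{definition}
The \emph{plane curves of $X$} are $Z(s)=\int_0^s\ee^{\ii\phi(u+s'\be_g)}ds'$ with $u\in\cT$.
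Such a curve is \emph{closed} if it has a period $L>0$, that is, $Z(s+L)=Z(s)$ for all $s$.
\end{definition}

The curvature is $k=2q$.
By analyticity, $Z$ is closed as soon as an arc of it closes up to a $C^\infty$ loop.

In \cite{Mat3,Matg} the points $x_j$ stay on the unit circle, and in \cite{Mat26} they may also form pairs symmetric in it.
This is incompatible with the solutions above.

\begin{proposition}\label{pr:nogo}
If the zeros of $F$, counted with multiplicity, are invariant under $x\mapsto1/\bar x$ along a segment $u+s\be_g$ in $\cT$, then $g=1$.
\end{proposition}

\begin{proof}
With $c=F(0)$, the hypothesis is $x^gF(1/x)=cF^*(x)$.
Then $FF^*$ is reciprocal, as is $R$, so $x^{g-1}W(1/x)=\epsilon W(x)$ with $\epsilon=\pm1$.
If $W$ vanished on the whole segment, (\ref{eq:flow}) would give $F=G$ and $R=F^2$.
So choose a point where $W\neq0$.
Differentiating the hypothesis in $s$ gives $cqF^*=(cx+\epsilon)W$ there.
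Hence $q\ne0$, and $W$ has degree $g-1$ and divides $F^*$ and $F$.
Then $W^2$ divides the square-free polynomial $R$.
\end{proof}

Let $\hat X$ be the double covering $z^2=R(w^2)$ of $X$, where $y=\ii wz$.
The \emph{quasi-momentum differential} is
$$
dp=\ii\,Q(x)\frac{dx}{2y}=Q(w^2)\frac{dw}{z},
$$
where $Q$ is the unique monic polynomial of degree $g$ for which all periods on $X$ are real.
At $\infty$ we use the local parameter $1/w$ with $z\sim w^{2g}$.
We write $\langle\cdot\rangle$ for the mean in $s$ over a period.

\begin{lemma}\label{lm:close}
A plane curve of $X$ has period $L$ if and only if $Q(0)=0$ and all periods of $L\,dp$ on $X$ lie in $2\pi\ZZ$.
In that case
\begin{equation}
dp=\left(1-\tfrac18\langle k^2\rangle w^{-2}+O(w^{-4})\right)dw\qquad\text{at }\infty .
\label{eq:dpinf}
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lm:uniq}, $k$ has period $L$ if and only if $\Lambda$ has, that is, $L\be_g\in\Gamma$.
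Let $\nu=(\nu_1,\dots,\nu_g)$, and let $\mathfrak a_j,\mathfrak b_j$ be a symplectic homology basis.
At $\infty$ we have $\nu=(\ii\be_g+O(w^{-2}))\,d(1/w)$, so the bilinear relation gives
$$
\sum_j\Bigl(\oint_{\mathfrak b_j}dp\oint_{\mathfrak a_j}\nu-\oint_{\mathfrak a_j}dp\oint_{\mathfrak b_j}\nu\Bigr)=\pm2\pi\be_g .
$$
The $2g$ period vectors are a basis of $\Gamma$ and are independent over $\RR$.
Hence $L\be_g\in\Gamma$ if and only if the periods of $L\,dp$ lie in $2\pi\ZZ$.

Assume this, and let $\partial_s\Psi=U\Psi$, $\Psi(0)=I$.
Then $\Psi(L)$ commutes with $\Lambda(0)$.
For $z\neq0$ let $\Pi=\frac12(I+\Lambda/z)$, and let $\chi(w,z)\neq0$ be the eigenvalue of $\Psi(L)$ on the range of $\Pi(0)$.
Variation of constants gives
$$
\partial_w\log\chi=\int_0^L\tr(\Pi\,\partial_wU)\,ds=\frac{\ii L}{2z}\langle F+G\rangle=\frac{\ii L}z\langle F\rangle ,
$$
where the last step uses $\partial_sW=\ii(G-F)$.
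So $\langle F\rangle dw/z$ has real periods on $\hat X$, and therefore on $X$.
Hence $Q=\langle F\rangle$, and $Z(s+L)-Z(s)=LQ(0)$.
Finally $2\langle F_1\rangle=\lambda-\langle q^2\rangle$ gives (\ref{eq:dpinf}).
\end{proof}

The condition does not involve $u\in\cT$.
We say that $X$ is \emph{closing} if its plane curves are closed.

\section{The closing conditions in angle expression}\label{sec:3}

We first recall the Martin function of a set
$$
E=(-\infty,c_0]\cup[c_1,c_2]\cup\cdots\cup[c_{2\ell-1},c_{2\ell}],\qquad c_0<\cdots<c_{2\ell};
$$
see \cite{EY,MO}.
Square roots are principal in the upper half-plane $\HH$, and values on $\RR$ are limits from $\HH$.
Put $P_E=\prod_i(\eta-c_i)$, $\sqrt{P_E}=\prod_i\sqrt{\eta-c_i}$ and
$$
\Phi_E(\eta)=\int_{c_{2\ell}}^\eta\frac{Q_E\,d\eta}{2\sqrt{P_E}} .
$$
Here $Q_E$ is the real monic polynomial of degree $\ell$ for which the integral over each bounded gap vanishes.
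A real polynomial with this property has a zero in each of the $\ell$ gaps.
So the linear system for $Q_E$ is nonsingular, $Q_E$ is analytic in the $c_i$, and it has exactly one zero $\gamma_i$ in each bounded gap.

On $E$ we have $\Phi_E'=-\ii|\Phi_E'|$, and on the gaps $\Phi_E'$ is real.
Let $d\mu_E=|\Phi_E'|\,d\eta$ on $E$. Then
$$
N_E(\eta):=\im\Phi_E(\eta)=\mu_E([\eta,\infty))\qquad(\eta\in\RR).
$$
Since $\Phi_E$ is real near $+\infty$ and imaginary near $-\infty$, its expansion has no constant term.
So $\Phi_E/\sqrt\eta$ is holomorphic at $\infty$, and
\begin{equation}
\Phi_E=\sqrt\eta-\frac{a_E}{2\sqrt\eta}+O(\eta^{-3/2}),\qquad a_E=\sum c_i-2\sum\gamma_i .
\label{eq:aE}
\end{equation}
The \emph{Martin function} $M_E=\re\Phi_E$, extended by $M_E(\bar\eta)=M_E(\eta)$, is continuous on $\CC$, zero on $E$, and harmonic off $E$.
By the maximum principle it is positive off $E$, and $E\subset E'$ implies $M_E\ge M_{E'}$.
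All periods of $d\Phi_E$ on the curve $v^2=P_E(\eta)$ are imaginary.

\begin{definition}\label{df:conf}
For $g\ge0$ let $\Sigma_g=\{\xi\ |\ 0=\xi_0<\xi_1<\cdots<\xi_{g+1}\}$, and let $\overline\Sigma_g$ be its closure.
For $\xi\in\overline\Sigma_g$ put $\tau=\xi_{g+1}$ and $I_j=[\xi_j,\xi_{j+1}]$. Let
$$
E^+=(-\infty,0]\cup\bigcup_{j\ \even}I_j,\qquad E^-=(-\infty,0]\cup\bigcup_{j\ \odd}I_j,
$$
where intervals of length zero are omitted.
We write $\Phi^\pm,M^\pm,N^\pm,\mu^\pm,a^\pm$ for the data of $E^\pm$, and put $\mu_j=\mu^+$ for even $j$ and $\mu_j=\mu^-$ for odd $j$.
Define
$$
\omega_j=\mu_j(I_j),\qquad S_j=\omega_j+\omega_{j+2}+\cdots\quad(0\le j\le g),\qquad D=a^+-a^- .
$$
\end{definition}

The map $\omega=(\omega_0,\dots,\omega_g)$ is homogeneous of degree $1/2$ in $\xi$, and $D$ is homogeneous of degree $1$.
We identify $\fX_g$ with the slice $\tau=1$ of $\Sigma_g$ by $\xi_j=\sin^2\theta_j$.

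\begin{proposition}\label{pr:split}
The plane curves of $X\in\fX_g$ have period $L$ if and only if
\begin{equation}
D=0\qquad\text{and}\qquad L\omega_j\in\pi\ZZ\quad(j=1,\dots,g).
\label{eq:closing}
\end{equation}
In that case $\langle k^2\rangle=8(a^++a^--1)$.
\end{proposition}

\begin{proof}
Put $\eta=-(x-1)^2/4x$, which is $\sin^2\varphi$ for $x=\ee^{2\ii\varphi}$. Then
$$
\eta-1=-\frac{(x+1)^2}{4x},\qquad\prod_{j=1}^g(\eta-\xi_j)=\frac{R(x)}{(-4x)^g}.
$$
The polynomial $P_{E^\pm}$ has odd degree.
It is the last product multiplied by none, one or both of $\eta$ and $\eta-1$.
Hence it equals $y^2$ times the square of a rational function of $x$, and $X$ covers both curves $v^2=P_{E^\pm}(\eta)$.

The part of $X$ over $|x|<1$ is the disc $|w|<1$.
On its first quadrant we have $\eta\in\HH$ and $\sqrt\eta=\frac\ii2(w^{-1}-w)$.
There we define
$$
\tilde p=-\ii(\Phi^+-\Phi^-).
$$
By the preceding paragraph, $d\tilde p$ continues to a meromorphic differential on $X$ with real periods, regular except possibly over $x=0,\infty$.
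By (\ref{eq:aE}), $\tilde p=Dw+O(w^3)$ is odd in $w$ and has real Taylor coefficients.
In particular there is no pole over $x=0$.

Near $\infty\in X$, each $d\Phi^\pm$ is the differential of (\ref{eq:aE}) for one of the two signs in $2\sqrt\eta=\pm\ii(w-w^{-1})$.
If the two poles cancelled, $d\tilde p$ would be holomorphic with real periods, hence zero.
This is false, because $M^+=0<M^-$ inside $I_0$.
So they add up, and
$$
d\tilde p=\pm d\left(w+(a^++a^--1)w^{-1}+O(w^{-3})\right).
$$
Therefore $d\tilde p=\pm dp$ and $Q(0)=\pm D$.

The preimages of the $2g$ radii from $x=0$ to $x=\ee^{\pm2\ii\theta_j}$ form a bouquet of circles in $X$.
Its complement is a disc, so these circles generate $H_1(X,\ZZ)$.
In the coordinate $w$ they are diameters, and the corresponding periods of $d\tilde p$ are
$$
2\tilde p(\ee^{\pm\ii\theta_j})=2\bigl(N^+(\xi_j)-N^-(\xi_j)\bigr)=2\sum_{l=j}^g(-1)^l\omega_l .
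$$
So the periods of $dp$ form the group generated by $2\omega_1,\dots,2\omega_g$.
Now apply Lemma \ref{lm:close}.
\end{proof}

Note that $\omega_0$ is not subject to any integrality condition.
We examine $g=1$ before the general case.

\subsection{The case of $g=1$}\label{ssc:g1}

Let $E=(-\infty,c_0]\cup[c_1,c_2]$ and $m=(c_1-c_0)/(c_2-c_0)$.
The gap condition gives $\gamma_1=c_2-(c_2-c_0)\bE(m)/\bK(m)$.
With Legendre's relation we obtain
\begin{equation}
a_E=c_0+c_1-c_2+2(c_2-c_0)\frac{\bE(m)}{\bK(m)},\qquad
\mu_E([c_1,c_2])=\frac{\pi\sqrt{c_2-c_0}}{2\bK(m)} .
\label{eq:onegap}
\end{equation}
For $g=1$ and $(\xi_1,\xi_2)=(m,1)$ we have $\Phi^+=\sqrt{\eta-m}$, so
$$
D=1-\frac{2\bE(m)}{\bK(m)},\qquad\frac{\omega_0}{\omega_1}=\frac2\pi\sqrt m\,\bK(m).
$$
Thus $D=0$ is Euler's condition.

\begin{lemma}\label{lm:g1}
On $\Sigma_1$, $D$ has the sign of $\omega_0-c_*\omega_1$. Moreover $1<c_*<\sqrt2$.
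\end{lemma}

\begin{proof}
Both displayed functions increase strictly in $m$, which gives the first claim.
At $m_*$ we have $\bK=2\bE$, so $\bE>(1-m)\bK$ gives $m_*>1/2$.
The Cauchy--Schwarz inequality gives $\bE\bK\ge\pi^2/4$ and $\bE^2\le\frac{\pi^2}4(1-\frac m2)$.
Hence $1<2m_*\le c_*^2\le2m_*(2-m_*)<2$.
\end{proof}

\subsection{The case of general $g$}

The classification rests on the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lm:key}
Let $g\ge0$.
\begin{enumerate}
\item $\omega$ and $D$ are continuous on $\overline\Sigma_g$, and $|\omega|\ge C_g\sqrt\tau$ for some $C_g>0$.
\item On $\Sigma_g$ we have $dD=\sum_{j=0}^g(-1)^j\beta_j\,dS_j$ with positive functions $\beta_j$.
\item $\omega:\Sigma_g\to(0,\infty)^{g+1}$ is a real analytic diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $D_g:=D\circ\omega^{-1}$ on $(0,\infty)^{g+1}$.
It is real analytic and homogeneous of degree two, and $D_0(\omega_0)=\omega_0^2$.
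For $g\ge1$ put
$$
\cK_g:=\{n\in(0,\infty)^g\ |\ D_{g-1}(n_1,\dots,n_g)>0\}.
$$
\end{definition}

\begin{lemma}\label{lm:bdry}
$D_g$ extends continuously to $[0,\infty)^{g+1}$.
For $\omega\neq0$ in this set, let $(\omega'_0,\dots,\omega'_{g'})$ be obtained by deleting the zero entries and then adding up each run of entries whose original indices have the same parity.
Let $j_0$ be the first index with $\omega_{j_0}>0$.
Then $D_g(\omega)=(-1)^{j_0}D_{g'}(\omega')$.
\end{lemma}

\begin{proof}
Take a sequence in the open orthant converging to $\omega$.
By Lemma \ref{lm:key}(1) its preimages are bounded, and every limit point $\xi\in\overline\Sigma_g$ has masses $\omega$.
The intervals of length zero are exactly those with $\omega_j=0$.
Deleting them and merging neighbours of equal parity gives a point of $\Sigma_{g'}$ with masses $\omega'$.
Its two sets are those of $\xi$, exchanged if $j_0$ is odd.
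So $D(\xi)=(-1)^{j_0}D_{g'}(\omega')$ for every limit point $\xi$.
Continuity at $\omega=0$ also follows from Lemma \ref{lm:key}(1).
\end{proof}

\section{Closed real plane curves of the FMKdV equation of genus $g$}\label{sec:4}

Let $X$ be closing, and let $L$ be the least period of its plane curves.
By Proposition \ref{pr:split},
$$
n(X):=\frac L\pi(\omega_1,\dots,\omega_g)
$$
is a vector of positive integers.
It is primitive, that is, its entries have greatest common divisor one.

\begin{theorem}\label{th:main}
Let $g\ge1$.
\begin{enumerate}
\item The map $X\mapsto n(X)$ is a bijection from the closing curves in $\fX_g$ onto the primitive vectors of $\cK_g\cap\ZZ^g$.
\item The inverse is as follows.
The equation $D_g(\omega_0,n)=0$ has exactly one root $\omega_0>0$.
If $\xi\in\Sigma_g$ has masses $(\omega_0,n)$, then $\sin^2\theta_j=\xi_j/\tau$ and $L=\pi\sqrt\tau$.
\item The closure of the set of closing curves in $\fX_g$ is $\{D=0\}$.
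This is a real analytic hypersurface, and $[\omega_1:\cdots:\omega_g]$ maps it diffeomorphically onto the set of rays of $\cK_g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $n\in(0,\infty)^g$.
Among the $S_j$, only $S_0$ contains $\omega_0$.
So $\partial D_g/\partial\omega_0=\beta_0>0$ by Lemma \ref{lm:key}(2).
Lemma \ref{lm:bdry} gives
$$
D_g(0,n)=-D_{g-1}(n),\qquad
\lim_{\omega_0\to\infty}\frac{D_g(\omega_0,n)}{\omega_0^2}=D_g(1,0,\dots,0)=1 .
$$
Hence $D_g(\cdot,n)$ has a positive root if and only if $n\in\cK_g$.
The root is then unique and simple, so it is analytic in $n$, and it is homogeneous of degree one.

By Lemma \ref{lm:key}(3), the set $\{D=0\}\subset\Sigma_g$ is therefore an analytic hypersurface, which $(\omega_1,\dots,\omega_g)$ maps diffeomorphically onto $\cK_g$.
Dividing by dilations gives the diffeomorphism in (3).
By (\ref{eq:closing}), the closing curves correspond exactly to the rational rays.
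These are dense, and each contains exactly one primitive vector.
Finally, if $\xi$ has masses $(\omega_0,n)$, then $\xi/\tau$ has masses $(\omega_0,n)/\sqrt\tau$, which gives $L=\pi\sqrt\tau$.
\end{proof}

\begin{corollary}\label{cr:shape}
Let $X\in\fX_g$ be closing.
Its plane curves are real analytic, have rotation index zero, and stay closed under the FMKdV flow.
Up to shifts of $s$ and orientation-preserving congruences, they form a torus of dimension $g-1$.
For $g\ge2$ the flow is linear and has no stationary point on this torus.
Plane curves of two different members of $\bigcup_g\fX_g$ are never similar.
\end{corollary}

\begin{proof}
The first assertions follow from Proposition \ref{pr:torus} and Lemma \ref{lm:close}.
By Lemma \ref{lm:uniq} the curvature determines $u\in\cT$.
So the classes form the quotient of $\cT$ by the circle generated by $\be_g$, and the flow acts on it as translation by $4t\be_{g-1}$.

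Suppose that plane curves of $X$ and $\tilde X$ are similar.
Using shifts, $\iota_1$ and $\iota_2$, we may assume $\tilde q(s)=cq(cs)$ with $c>0$.
The matrix $c^{2g}\Lambda(w/c,cs)$ solves (\ref{eq:lax}) with $\tilde q$.
Lemma \ref{lm:uniq} gives $\tilde R(x)=c^{4g}R(x/c^2)$.
Both $R$ and $\tilde R$ have their roots on the unit circle, so $c=1$ and $X=\tilde X$.
\end{proof}

We next locate the cone, in terms of the constant $c_*$ of (\ref{eq:cstar}).

\begin{theorem}\label{th:cone}
We have $\cK_1=(0,\infty)$ and $\cK_2=\{n\in(0,\infty)^2\ |\ n_1>c_*n_2\}$.
For $g\ge3$ and $n\in(0,\infty)^g$,
$$
n_\odd\ge c_*n_\even\quad\Longrightarrow\quad n\in\cK_g\quad\Longrightarrow\quad c_*n_\odd>n_\even .
$$
For each $g\ge3$, neither implication holds with a smaller constant, even on integer vectors.
In particular $\fX_g$ contains infinitely many closing curves for every $g\ge2$.
\end{theorem}

\begin{proof}
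The cases $g=1,2$ follow from $D_0>0$ and Lemma \ref{lm:g1}.
Let $g\ge3$ and regard $n$ as the argument of $D_{g-1}$.
Then $S_j=n_{j+1}+n_{j+3}+\cdots$, so $S_0=n_\odd$ and $S_1=n_\even$. Put
$$
n'=(n_\odd,\,n_2,\,0,\,n_4,\,0,\dots),\qquad
n''=(0,\,n_\even,\,n_1+n_3,\,0,\,n_5,\,0,\dots).
$$
Along the segment from $n$ to $n'$, the sums $S_2,S_4,\dots$ decrease and the others are constant.
Along the segment from $n$ to $n''$, the sum $S_2$ increases, $S_3,S_5,\dots$ decrease, and the others are constant.
Lemmas \ref{lm:key}(2) and \ref{lm:bdry} give
$$
D_1(n_\odd,n_\even)=D_{g-1}(n')<D_{g-1}(n)<D_{g-1}(n'')=-D_1(n_\even,n_\odd).
$$
Both implications now follow from Lemma \ref{lm:g1}.

If $0<r<c_*$, then $D_{g-1}<0$ near $(r,1,0,\dots,0)$ and $D_{g-1}>0$ near $(0,r,1,0,\dots,0)$.
Both neighbourhoods contain positive rational points.
This proves optimality.
\end{proof}

The quantity $\cE(X):=L\int_0^Lk^2ds$ is the bending energy of the curves rescaled to length one.
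By Proposition \ref{pr:split} it is the same for all plane curves of a closing $X$.

\begin{theorem}\label{th:energy}
For every $g\ge1$ and every closing $X\in\fX_g$, with $n=n(X)$ and $|n|=n_1+\cdots+n_g$,
$$
\frac{2\pi^2}3\,|n|^2\le\cE(X)\le128\,|n|^2 .
$$
The number $\mathcal N(T)$ of closing curves of all genera with $\cE\le T$ is finite, and $\log\mathcal N(T)\asymp\sqrt T$ as $T\to\infty$.
\end{theorem}

\begin{proof}
Put $a=a^+=a^-$ and $\Omega=\omega_1+\cdots+\omega_g$.
Since $L\Omega=\pi|n|$, Proposition \ref{pr:split} gives $\cE=8\pi^2(2a-1)|n|^2/\Omega^2$.
As $2a-1\le a^2$, it suffices to show
\begin{equation}
a\ge\tfrac23,\qquad\tfrac\pi4a\le\Omega\le2 .
\label{eq:bounds}
\end{equation}

Let $E^0=(-\infty,1]$, so that $\Phi_{E^0}=\sqrt{\eta-1}$, and let $E$ be one of $E^+,E^-,E^0$.
The function $v_E=\re\sqrt\eta-M_E$ vanishes on $(-\infty,0]$ and at $\infty$, and $-\Delta v_E=2\mu_E$ off this half-line. Hence
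$$
v_E(\eta)=\frac1\pi\int_0^1\cG(\eta,\zeta)\,d\mu_E(\zeta),\qquad
\cG(\eta,\zeta)=\log\left|\frac{\sqrt\eta+\sqrt\zeta}{\sqrt\eta-\sqrt\zeta}\right| .
$$
Letting $\eta\to+\infty$ gives $\int_0^1\sqrt\zeta\,d\mu_E=\frac\pi4a_E$.
Thus $\Omega\ge\mu^-([0,1])\ge\frac\pi4a$.

For $\eta,\zeta\in(0,1]$ we have $\cG\ge2\sqrt{\eta\zeta}$, so $v_{E^\pm}\ge\frac a2\sqrt\eta$ on $[0,1]$.
At each point of $[0,1]$ one of $v_{E^\pm}$ equals $\sqrt\eta$.
Hence $v_{E^+}+v_{E^-}\ge(1+\frac a2)\sqrt\eta$ there.
The symmetry of $\cG$ gives
$$
\int_0^1v_{E^\pm}\,d\mu_{E^0}=\int_0^1v_{E^0}\,d\mu^\pm=\frac\pi4a .
$$
Integrating the inequality against $\mu_{E^0}$ therefore yields $2a\ge1+\frac a2$, that is, $a\ge\frac23$.

We have $M^\pm\ge M_{E^0}$, and these functions vanish on $(-\infty,0]$.
Comparing normal derivatives gives $\mu^\pm\ge\mu_{E^0}$ on this half-line.
Also $N^\pm-N_{E^0}\to0$ at $-\infty$.
So $N^\pm(0)\le N_{E^0}(0)=1$, and $\Omega\le N^+(0)+N^-(0)\le2$.
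This proves (\ref{eq:bounds}).

There are fewer than $2^B$ finite sequences of positive integers with sum at most $B$.
With Theorem \ref{th:main} this gives $\log\mathcal N(T)=O(\sqrt T)$.
Conversely, take $g=2r$, $n_{2i}=1$ and $n_{2i-1}\in\{2,3\}$.
These $2^r$ primitive vectors lie in $\cK_g$ by Theorem \ref{th:cone}, and they have $|n|\le4r$.
So $\mathcal N(2048r^2)\ge2^r$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{th:main} also describes the cones recursively.
Let $g\ge2$ and $\hat n=(n_2,\dots,n_g)$.
If $\hat n\notin\cK_{g-1}$, then $n\in\cK_g$ for every $n_1>0$.
If $\hat n\in\cK_{g-1}$, then $n\in\cK_g$ exactly when $n_1$ exceeds the root $\omega_0$ attached to $\hat n$ in genus $g-1$.
\end{remark}

\section{Closed curves of $g=2$ and $g=5$}\label{sec:5}

\subsection{Genus two}
Both sets $E^\pm$ have one bounded gap.
Put $m_-=\xi_1/\xi_2$ and $m_+=(\xi_2-\xi_1)/(1-\xi_1)$.
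By (\ref{eq:onegap}), the conditions (\ref{eq:closing}) become
$$
\xi_2\left(1-\frac{\bE(m_-)}{\bK(m_-)}\right)+(1-\xi_1)\frac{\bE(m_+)}{\bK(m_+)}=\frac12,\qquad
\sqrt{\frac{\xi_2}{1-\xi_1}}\;\frac{\bK(m_+)}{\bK(m_-)}=\frac{n_1}{n_2}.
$$
This system has exactly one solution with $0<\xi_1<\xi_2<1$ if $n_1/n_2>c_*$, and none otherwise.
For coprime $n_1,n_2$ the length is $L=2n_1\bK(m_-)/\sqrt{\xi_2}$.
By Lemma \ref{lm:g1}, the vectors $(2,1)$ and $(3,2)$ occur, and $(1,1)$ does not.
The torus in Corollary \ref{cr:shape} is a circle, so the shape of each such curve changes periodically in time.

\subsection{Genus five}
This is the genus of the computations in \cite{Matg}.
Since $3/2>\sqrt2>c_*$, there is exactly one $X\in\fX_5$ with $n(X)=(1,1,1,1,1)$.
Since $3c_*<5$, there is none with $n(X)=(1,2,1,3,1)$.

Once $X$ is known, a closed curve is obtained from the polynomial system
$$
\partial_sF=2\ii(W_0F-xW),\qquad\partial_sW=\ii(F^*-F),\qquad\partial_sZ=F(0)
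$$
with the initial value (\ref{eq:P0}).
Every other initial value in $\cT$ also gives a closed curve, so no tuning of initial data is needed.

\section{Discussion and Conclusion}\label{sec:6}

For the hyperelliptic curves of \cite{Matg} and every genus, we have determined all closed plane curves of the FMKdV equation.
Euler's figure-eight is the case $n=(1)$.
In higher genus there is one torus of closed curves for each primitive vector of $\cK_g$, and only finitely many tori lie below any energy level.
The curves satisfy CI--CIII.
By Proposition \ref{pr:nogo} they come from other divisors than the curves drawn in \cite{Mat3,Matg,Mat26}, and we make no claim about the closing of the gauged flow.

Two questions remain.
First, for $g\ge3$ and $1/c_*<n_\odd/n_\even<c_*$, membership in $\cK_g$ is decided by the sign of $D_{g-1}$, for which we have no elementary formula.
Second, all our curves have rotation index zero.
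For other indices it is natural to admit real branch points $e$, $1/e$, as suggested in \cite{Matg}.
The sets $E^\pm$ can then share a bounded gap, while our proof of Lemma \ref{lm:key}(3) uses that their bounded gaps are disjoint.

\appendix
\section{Proof of Lemma \ref{lm:key}}

\begin{proof}[Proof of (1)]
Let $\xi^{(i)}\to\xi$ in $\overline\Sigma_g$.
Fix one of the two signs, and let $E_i$ and $E$ be the corresponding sets.
It suffices to prove convergence along a subsequence of any given subsequence.
So we may assume that the $E_i$ have equally many gaps, and that their endpoints and the zeros of $Q_{E_i}$ converge.

Put $\Xi=\{\xi_0,\dots,\xi_{g+1}\}$.
Then $\Phi_{E_i}'$ converges locally uniformly on $(\HH\cup\RR)\setminus\Xi$, and $\Phi_{E_i}/\sqrt\eta$ converges uniformly near $\infty$.
Hence $\Phi_{E_i}$ converges locally uniformly on $(\HH\cup\RR)\setminus\Xi$ to some $\tilde\Phi$.

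Let $\tilde M=\re\tilde\Phi$, extended by symmetry.
It is harmonic off $E\cup\Xi$ and vanishes continuously on $E\setminus\Xi$.
Since $E_i\supset(-\infty,0]$, it satisfies $0\le\tilde M\le\re\sqrt\eta$.
So $\tilde M-M_E$ is a bounded harmonic function which tends to zero at $\infty$ and at all but finitely many boundary points.
It vanishes by the extended maximum principle.
Thus $\tilde\Phi=\Phi_E$, $a_{E_i}\to a_E$, and $N_{E_i}\to N_E$ on $\RR\setminus\Xi$.
The functions $N_{E_i}$ are monotone and $N_E$ is continuous, so this convergence is locally uniform on $\RR$.
Each $\omega_j$ is a difference $N^\pm(\xi_j)-N^\pm(\xi_{j+1})$, so it is continuous.

We have $\omega_j=0$ if and only if $\xi_j=\xi_{j+1}$.
Hence $|\omega|$ has a positive minimum on the compact slice $\tau=1$, and homogeneity gives the bound.
\end{proof}

\begin{proof}[Proof of (2)]
Fix $\xi\in\Sigma_g$ and a tangent vector $\dot\xi$, with $\dot\xi_0=0$.
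A dot denotes the derivative in this direction at fixed $\eta$, and a prime denotes $\partial_\eta$.
On $\HH$ define
$$
H=\rho\,\bigl(\dot\Phi^+\,(\Phi^-)'-\dot\Phi^-\,(\Phi^+)'\bigr),\qquad
\rho=\frac{\sqrt{\eta-\tau}}{\sqrt\eta}.
$$
This function is holomorphic on $\HH$ and continuous up to $\RR\setminus\Xi$.

\emph{Singularities.}
Near an endpoint $\xi_j$ of $E^\pm$ we have
$$
\Phi^\pm=\ii N^\pm(\xi_j)+\sqrt{\eta-\xi_j}\,f(\eta,\xi),
$$
where $f$ is analytic and $f(\xi_j,\xi)\ne0$. Hence
\begin{equation}
\dot\Phi^\pm=-\dot\xi_j\,(\Phi^\pm)'+O(1),\qquad|(\Phi^\pm)'|\asymp|\eta-\xi_j|^{-1/2}.
\label{eq:local}
\end{equation}
For $1\le j\le g$, the point $\xi_j$ is an endpoint of both sets.
The leading terms in $H$ cancel, so $H=O(|\eta-\xi_j|^{-1/2})$.
The point $\tau$ is an endpoint of only one set, and $H$ is bounded near it.

At $0$ the function $\Phi^+$ is analytic and $\Phi^+(0)=\ii S_0$.
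Moreover $\dot\Phi^-=O(1)$ and $(\Phi^-)'=\kappa/(2\sqrt\eta)+O(\sqrt\eta)$.
Here $\kappa>0$, because $M^->0$ inside $I_0$.
Together with (\ref{eq:aE}) this gives
\begin{equation}
H=-\frac{\kappa\sqrt\tau\,\dot S_0}{2\eta}+O(|\eta|^{-1/2})\ \text{ at }0,\qquad
H=-\frac{\dot D}{4\eta}+O(\eta^{-2})\ \text{ at }\infty .
\label{eq:Hasym}
\end{equation}

\emph{Boundary values.}
On $(-\infty,0)$ the functions $\dot\Phi^\pm$ and $(\Phi^\pm)'$ are imaginary, and on $(\tau,\infty)$ they are real.
On both half-lines $\rho$ is real, so $H$ is real.
On $(0,\tau)$ we have $\rho=\ii|\rho|$.
Inside $I_j$ with $j$ even, $\dot\Phi^+(\Phi^-)'$ is imaginary, $(\Phi^+)'=-\ii|(\Phi^+)'|$ and $\im\Phi^-=S_{j+1}$, where $S_{g+1}:=0$.
For odd $j$ the two sets exchange their roles.
In both cases
\begin{equation}
\im H\,d\eta=(-1)^{j+1}\dot S_{j+1}\,|\rho|\,d\mu_j\qquad\text{on }I_j .
\label{eq:ImH}
\end{equation}

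Now integrate $H$ around a large upper half-disc indented at the points of $\Xi$, and take imaginary parts.
In the limit, (\ref{eq:Hasym}) and (\ref{eq:ImH}) give
$$
\sum_{j=0}^{g-1}(-1)^{j+1}\dot S_{j+1}\int_{I_j}|\rho|\,d\mu_j+\frac\pi2\kappa\sqrt\tau\,\dot S_0-\frac\pi4\dot D=0 .
$$
This is (2), with
$$
\beta_0=2\kappa\sqrt\tau,\qquad
\beta_j=\frac4\pi\int_{I_{j-1}}\sqrt{\frac{\tau-\eta}{\eta}}\;d\mu_{j-1}\quad(1\le j\le g).
$$
All of these are positive.
\end{proof}

\begin{proof}[Proof of (3)]
The map $\omega$ is real analytic on $\Sigma_g$.
Suppose that $\dot\omega=0$.
Then all $\dot S_j$ vanish, so $H$ is real on $\RR\setminus\Xi$ and extends by reflection to $\CC\setminus\Xi$.
It is $O(|\eta-\xi_j|^{-1/2})$ at every point of $\Xi$, and it vanishes at $\infty$.
Hence $H=0$, that is,
$$
h:=\frac{\dot\Phi^+}{(\Phi^+)'}=\frac{\dot\Phi^-}{(\Phi^-)'} .
$$
The zeros of $(\Phi^+)'$ lie inside the odd intervals, and those of $(\Phi^-)'$ lie inside the even intervals.
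So $h$ has no pole on $(\HH\cup\RR)\setminus\Xi$.
It is real on $\RR\setminus\Xi$: at a point below $\tau$ one of the two expressions is a ratio of imaginary numbers, and above $\tau$ all terms are real.
By (\ref{eq:local}), $h\to-\dot\xi_j$ as $\eta\to\xi_j$, for each $0\le j\le g+1$.
By (\ref{eq:aE}), $h$ is bounded at $\infty$.
Reflection and Liouville's theorem show that $h$ is constant.
Therefore $\dot\xi_j=\dot\xi_0=0$ for all $j$, and $\omega$ is a local diffeomorphism.

By (1), the preimage of a compact subset of $(0,\infty)^{g+1}$ is closed and bounded in $\overline\Sigma_g$.
It does not meet the boundary, where some $\omega_j$ vanishes.
So $\omega$ is a proper local diffeomorphism, hence a covering.
Since $\Sigma_g$ is connected and the orthant is simply connected, $\omega$ is a diffeomorphism.
\end{proof}

\end{document}
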